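\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,lmodern}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\SM}{\mathbf{SM}}
\newcommand{\DR}{\mathbf{D}(R)}
\newcommand{\vn}{\varnothing}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator*{\colim}{colim}

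\begin{document}

\title{Rectification of homotopy algebras over a prop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a cofibrant colored dg prop over a commutative ring. Suppose that $P$ has non-empty inputs or non-empty outputs or, more generally, that it is \emph{directed}. We prove that the simplicial localization of the category of $P$-algebras is the $\infty$-category of linear symmetric monoidal $\infty$-functors out of $P$. The algebras may lie in any symmetric monoidal dg category with cones. Homotopy invariance under base change follows in every monoidal dg model category. For cellular props with finitely many colors, we show that directedness is also necessary. Without it, homotopy invariance fails already for complexes in characteristic zero, and we prove a substitute valid for all props over the rationals. Cofibrancy cannot be dropped either: there are homotopy coalgebras, bialgebras and Lie bialgebras with no strict model.

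\textit{AMS}: 18M85; 18N40; 18N60; 18N70; 16T15.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A prop describes a type of algebraic structure whose operations have several inputs and several outputs, such as associative bialgebras, Lie bialgebras or Frobenius algebras. There are two ways to say what a $P$-algebra up to homotopy is. One can take algebras over a cofibrant resolution of $P$ and invert their quasi-isomorphisms. One can also regard $P$ as a linear symmetric monoidal $\infty$-category and take symmetric monoidal $\infty$-functors out of it. The first definition is the one used in computations. The second is independent of all choices.

Yalin \cite{Yal2} studied how the first definition depends on the resolution. We ask the stronger question of whether the two definitions agree. For algebras over operads such a comparison is proved with free algebras and a model structure. Neither is available for props.

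\medskip

\noindent
\textit{The main results.}
Let $R$ be a commutative ring and $\E$ a symmetric monoidal dg category over $R$ with cones. The basic example is the category of cofibrant $\mathbb{Z}$-graded complexes of $R$-modules, which over a field $\K$ is all of $Ch_{\K}$. We write $\E^P$ for the category of $P$-algebras and $w$ for its morphisms whose underlying maps are chain homotopy equivalences. In the basic example these are the quasi-isomorphisms. We write $\Alg_P(\E)$ for the $\infty$-category of linear symmetric monoidal $\infty$-functors $P\to\E$ (Definition \ref{def:alg}).

A prop with one color is \emph{directed} if it has non-empty inputs or non-empty outputs. With several colors, the two conditions can be mixed (Definition \ref{def:dir}).

\begin{thm}\label{thm:main}
For every cofibrant directed colored dg prop $P$ over $R$, the canonical functor
\[
\gamma:L(\E^P,w)\longrightarrow \Alg_P(\E)
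\]
is an equivalence of $\infty$-categories.
\end{thm}

The right-hand side depends only on the quasi-isomorphism type of $P$. This gives homotopy invariance with no assumption of cofibrant generation or local presentability, over any ring and for any set of colors.

\begin{cor}\label{cor:inv}
Let $\M$ be a symmetric monoidal model category over $Ch_R$ with cofibrant unit, with cofibrant objects $\M^c$ and weak equivalences $W$. A weak equivalence $P\to Q$ of cofibrant directed colored dg props induces a Dwyer--Kan equivalence
\[
L((\M^c)^Q,W)\longrightarrow L((\M^c)^P,W).
\]
\end{cor}

For props which are not directed, one has to derive the functor $P\mapsto L(\E^P,w)$.

\begin{thm}\label{thm:all}
Suppose that $\mathbb{Q}\subset R$. For every colored dg prop $P$ and every cosimplicial resolution $P^\bullet$ of $P$, there is a canonical equivalence
\[
\colim_{[k]\in\Delta^{op}}L(\E^{P^k},w)\simeq \Alg_P(\E).
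\]
\end{thm}

One would like to remove the two hypotheses on $P$ from Theorem \ref{thm:main}. This is impossible.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item Let $R\neq0$ and let $P$ be a cellular dg prop with finitely many colors. Then $\gamma$ is an equivalence for every $\E$ if and only if $P$ is directed.
\item Over a field of characteristic zero, there is a weak equivalence of cofibrant dg props which does not induce an equivalence between the homotopy categories of algebras in $Ch_{\K}$.
\item For $\E=Ch_{\K}$, the functor $\gamma$ is not essentially surjective for the props of coassociative coalgebras and of associative bialgebras without unit or counit, over any field. The same holds for Lie coalgebras and Lie bialgebras in characteristic zero.
\end{enumerate}
\end{thm}

Part (2) shows that Theorems 1.1 and 3.2 of \cite{Yal2} need an extra hypothesis in characteristic zero, where they are stated for all cofibrant props. The same goes for the homotopy fiber theorem of \cite{Yal3}. Corollary \ref{cor:inv} contains the invariance statement for props with non-empty inputs or outputs, and our proof does not use these earlier theorems. We make no positive claim for non-directed props when $R$ does not contain $\mathbb{Q}$.

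\medskip

\noindent
\textit{Relation with earlier work.}
The homotopy theory of props and the transfer of structures along weak equivalences are due to Fresse \cite{Fre}, and to Johnson and Yau \cite{JY} in the colored case. Yalin studied the invariance of classifying spaces \cite{Yal1} and of simplicial localizations \cite{Yal2}, and described the fibers of the forgetful map of classifying spaces as mapping spaces of props \cite{Yal3}. Hoffbeck, Leray and Vallette \cite{HLV} work in characteristic zero with cobar constructions of left or right reduced coproperads. They show that $\infty$-quasi-isomorphisms correspond to zigzags of quasi-isomorphisms, and they describe the homotopy category.

The closest result is Theorem C of Petersen, Roca i Lucio and Yalin \cite{PRY}, which answers a conjecture of Le Grignou and Lejay \cite{LL}. It identifies the localization of the coalgebras over a cofibrant dg operad, over a field, with an $\infty$-category of coherent coalgebras. Coalgebras over an operad are algebras over a prop with non-empty inputs. Theorem \ref{thm:main} thus passes from coalgebras to bialgebras, from complexes to arbitrary $\E$, and from fields to rings. The extension to rings is mentioned as expected in \cite[Section 1.4]{PRY}. Coherent coalgebras are defined there by a comonad on pro-objects, and we do not compare the two definitions directly. That strict coassociative coalgebras should not suffice is anticipated in \cite[Section 1.2]{PRY}.

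We borrow several techniques. Functorial zigzags built from an interval, and their construction in a universal category of twisted sums, come from \cite{Yal1,Yal3}. Level graphs are used in the theory of $\infty$-properads \cite{BS,CH}, and Lemma \ref{lem:graphs} is a coherence statement in the spirit of that theory. The mapping cylinder argument in Step 2 follows Waldhausen \cite[Section 1.6]{Wal}. The proof of Theorem \ref{thm:sharp}(3) ends with the usual bound on the strength of a polynomial by its Jacobian ideal, as in \cite{AH}.

\medskip

\noindent
\textit{Organization of the paper.}
Section 2 fixes the conventions and states the results we use from higher category theory. Section 3 proves Theorems \ref{thm:main} and \ref{thm:all} in three steps, and then draws consequences. Section 4 proves Theorem \ref{thm:sharp}.

\section{Recollections on props, algebras and $\infty$-categories}

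Complexes are $\mathbb{Z}$-graded, with differentials of degree $-1$. A \emph{morphism} in a dg category is a cycle of degree zero. A dg category \emph{has cones} if it has finite direct sums, shifts and cones of morphisms, that is, if it is strongly pretriangulated. It then contains all finite one-sided twisted complexes of its objects \cite{BoK}. In particular it contains $K\otimes X$ for every bounded complex $K$ of finitely generated free modules. A property holds \emph{in the graded sense} if it holds once the differentials of the hom complexes are forgotten. Size questions are handled by enlarging the universe.

Fix a set $C$ of colors. A \emph{profile} is a pair $(a,b)$ of words in $C$, where $a$ lists the inputs and $b$ the outputs.

\begin{defn}
A \emph{prop} is a strict symmetric monoidal dg category whose monoid of objects is the free monoid on $C$. Morphisms of props are the identity on objects, and the initial prop is denoted by $I$. A morphism is a \emph{weak equivalence} (resp.\ a \emph{trivial fibration}) if it is a quasi-isomorphism (resp.\ a surjective quasi-isomorphism) in each profile. A prop is \emph{cofibrant} if it has the left lifting property with respect to trivial fibrations.

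For a family $X=(X_c)_{c\in C}$ of objects of $\E$, let $X_a$ be the tensor product indexed by the word $a$, and put $\End_X(a,b)=\Hom_{\E}(X_a,X_b)$. A \emph{$P$-algebra} is such a family with a morphism $P\to\End_X$. Morphisms of algebras are families of morphisms which commute with all operations.
\end{defn}

For a finite poset $J$, let $\E^J$ be the dg category of strict $J$-diagrams and strict natural transformations, with the objectwise tensor product. A $P$-algebra in $\E^J$ is the same as a $J$-diagram of $P$-algebras. The notation $\End_X$ for a diagram $X$ refers to $\E^J$.

\begin{defn}\label{def:dir}
A \emph{direction} is a finite ordered partition $C=C_1\sqcup\dots\sqcup C_r$ in which each part is declared to be of \emph{input type} or of \emph{output type}. The colors in $C_i$ have \emph{height} $i$. The height of a profile $(a,b)\neq(\vn,\vn)$ is the largest height $i$ of its colors. The profile is \emph{allowed} if $C_i$ is of input type and meets $a$, or if $C_i$ is of output type and meets $b$.

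A prop $P$ is \emph{directed} if, for some direction, the unit $R\to P(\vn,\vn)$ is an isomorphism and $P$ vanishes in all other profiles which are not allowed.
\end{defn}

For $r=1$ these are the props with non-empty inputs or non-empty outputs of \cite{Fre}.

A \emph{graph} has a finite set of edges colored by $C$ and a finite set of vertices. Each vertex has an ordered list of incoming edges and an ordered list of outgoing edges. An edge enters at most one vertex and leaves at most one vertex, each at most once, and there is no directed cycle. The \emph{inputs} are the edges which leave no vertex, and the \emph{outputs} are those which enter no vertex. An edge joining two vertices is \emph{inner}. A graph without inputs or outputs is \emph{closed}. A graph \emph{of profile $(a,b)$} has its inputs and outputs numbered according to $a$ and $b$.

An automorphism which fixes an edge or a vertex fixes its connected component. Hence a graph of profile $(a,b)$ without closed component has no non-trivial automorphism.

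\begin{lem}\label{lem:dir}
Suppose that all vertices of a non-empty graph have allowed profiles. Then the profile of the graph is allowed, its height is the largest height of an edge, and the graph has no closed component.
\end{lem}
\begin{proof}
Take an edge of largest height $i$, and say that $C_i$ is of input type. If this edge leaves a vertex, that vertex has an incoming edge of height $i$. Continuing backwards, we reach an input of height $i$. The output type is symmetric. For the last claim, apply this to each component.
\end{proof}

Until the end of Section 3 we work in one of two settings.
\begin{itemize}
\item[(D)] The ring is arbitrary, a direction is fixed, and $\Pi$ is the set of allowed profiles. The props whose algebras we consider are directed.
\item[(Q)] The ring contains $\mathbb{Q}$, and $\Pi$ is the set of all profiles.
\end{itemize}
A \emph{collection} is a family of complexes $M=(M(a,b))_{(a,b)\in\Pi}$, without group actions. The free prop on $M$ is given by
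\begin{equation}\label{eq:free}
F(M)(a,b)=\bigoplus_{\Gamma}\Big(\bigotimes_{v\in\Gamma}M(v)\Big)_{\Aut\Gamma},
\end{equation}
where $\Gamma$ runs over the isomorphism classes of graphs of profile $(a,b)$ whose vertices have profiles in $\Pi$. In both settings the order of $\Aut\Gamma$ is invertible in $R$.

An \emph{attachment of cells} is a pushout along $F(S)\to F(D)$, where $S\to D$ is a direct sum of inclusions of shifts of $R$ into their cones. A \emph{relative cell complex} is the composite of a sequence of attachments of cells. A prop $P$ is \emph{cellular} if $I\to P$ is a relative cell complex. By the small object argument, every morphism factors as a relative cell complex followed by a trivial fibration. In setting (D) this takes place among directed props, by Lemma \ref{lem:dir}. So every cofibrant prop is a retract of a cellular one.

A \emph{cosimplicial resolution} of $P$ is a cosimplicial prop $P^\bullet$ with a map to the constant object $P$, such that the latching maps $L^k\to P^k$ are relative cell complexes and the maps $P^k\to P$ are trivial fibrations. Reedy's inductive construction produces one from the factorizations above. We can take $P^0=P$ when $P$ is cellular. No model structure on props is needed.

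\medskip

We regard simplicial localizations as $\infty$-categories, and we use the following known facts. The nerve of a category is denoted by $\mathcal N$.

\begin{itemize}
\item[(F1)] The fully faithful functor $\mathcal{C}\mapsto\Map([\bullet],\mathcal{C})$ from $\infty$-categories to simplicial spaces has a left adjoint $\ac$. This adjoint preserves finite products, inverts inner anodyne maps, and does not change the mapping spaces of a Segal space \cite{Rez}. It sends the classification diagram $[n]\mapsto\mathcal{N}w(\mathcal{C}^{[n]})$ of a relative category to $L(\mathcal{C},w)$ \cite{BK,MG}.

\item[(F2)] Let $\E$ be a dg category with cones, and let $\E_\infty$ be its underlying $\infty$-category. Then $\E$ is a category of cofibrant objects whose weak equivalences are the homotopy equivalences, and its localization is $\E_\infty$ \cite[Proposition 1.3.4.7]{HA}. Consequently $\mathcal{N}w(\E^{[n]})\simeq\Map([n],\E_\infty)$ \cite[Section 7.6]{Cis}.

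\item[(F3)] The $\infty$-categories enriched in the derived $\infty$-category $\DR$ form a presentably symmetric monoidal $\infty$-category \cite{GH,Hau}. We write $\SM$ for its commutative algebras. Change of enrichment along a lax symmetric monoidal functor is lax symmetric monoidal. Along a symmetric monoidal left adjoint, it is a symmetric monoidal left adjoint. Thus symmetric monoidal dg categories define objects of $\SM$, denoted by the same letters, and weak equivalences of props become equivalences.

\item[(F4)] A sifted cone of props which is a homotopy colimit cone in each profile is a colimit cone in $\SM$. Indeed, enriched $\infty$-categories with a fixed set of objects are algebras over a nonsymmetric $\infty$-operad, so their sifted colimits are computed on hom objects. These remain colimits when the objects are allowed to vary \cite{GH}. Sifted colimits of commutative algebras are computed on underlying objects \cite[Section 3.2.3]{HA}.
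\end{itemize}

The cotensor of $\E\in\SM$ with an $\infty$-category $J$ is denoted by $\E^{hJ}$. Its objects are the functors $J\to\E_\infty$ and its hom objects are homotopy ends. For a finite poset $J$, the complex of maps from $X$ to $Y$ is the total complex of
\begin{equation}\label{eq:end}
p\longmapsto\prod_{j_0<\dots<j_p}\Hom_{\E}(X(j_0),Y(j_p)).
\end{equation}
There is a natural map $\E^J\to\E^{hJ}$ in $\SM$, which on hom objects is the map from the end to the homotopy end.

\begin{defn}\label{def:alg}
The $\infty$-category $\Alg_P(\E)$ is defined by
\[
\Map(J,\Alg_P(\E))=\Map_{\SM}(P,\E^{hJ}).
\]
The maps $\E^{[n]}\to\E^{h[n]}$ define a functor $\gamma:\E^P\to\Alg_P(\E)$, natural in $P$.
\end{defn}

The forgetful functor $\Alg_P(\E)\to\E_\infty^C$ is conservative, so $\gamma$ inverts $w$. We write $\Map_{A/}$ for mapping spaces in $\SM_{A/}$. Since a morphism of props $A\to P$ is essentially surjective, $\Map_{A/}(P,-)$ inverts fully faithful functors.

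\section{Simplicial localization and coherent algebras}

Put $N(\E^P)_n=\mathcal{N}w((\E^P)^{[n]})$. We prove the following statement about classification diagrams. Theorems \ref{thm:all} and \ref{thm:main} follow from it by applying $\ac$.

\begin{thm}\label{thm:level}
Let $n\geq0$.
\begin{enumerate}
\item In either setting, for every prop $P$ with a cosimplicial resolution $P^\bullet$, the functors $\gamma$ induce an equivalence
\[
\colim_{[k]\in\Delta^{op}}N(\E^{P^k})_n\simeq\Map([n],\Alg_P(\E)).
\]
\item If $P$ is cofibrant and directed, then $N(\E^P)_n\to\Map([n],\Alg_P(\E))$ is an equivalence.
\end{enumerate}
\end{thm}

Step 1 shows that strict morphisms out of $P^\bullet$ compute mapping spaces in $\SM$. Step 2 deduces part (1). Step 3 shows that, for a directed prop, the simplicial object in part (1) is homotopically constant.

\subsection{Step 1. From cellular props to symmetric monoidal $\infty$-categories}

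\begin{lem}\label{lem:graphs}
Let $G$ be a set of generators, each with a profile. Consider the symmetric monoidal $\infty$-category freely generated by the objects $c\in C$ and the morphisms $g\in G$. Its mapping space from $a$ to $b$ is the groupoid of graphs of profile $(a,b)$ with vertices labelled by $G$.
\end{lem}
\begin{proof}
Order the vertices of a graph $\Gamma$ by directed paths. For down-sets $U\subset U'$ of vertices, let $\Gamma[U,U']$ be the graph with vertex set $U'\setminus U$ whose edges are those which neither enter a vertex of $U$ nor leave a vertex outside $U'$.

Let $Y_k$ be the groupoid of $G$-labelled graphs $\Gamma$, with unnumbered inputs and outputs, equipped with a chain of down-sets $\vn=U_0\subset\dots\subset U_k=V(\Gamma)$. An operator $\alpha:[l]\to[k]$ sends this object to $\Gamma[U_{\alpha(0)},U_{\alpha(l)}]$ with the induced chain. A graph with such a chain is glued from its slices $\Gamma[U_{i-1},U_i]$. So $Y$ is a Segal space, and its mapping spaces are those of the statement. It is a commutative monoid under disjoint union.

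Let $X\subset Y$ consist of the graphs without inner edges. Then $X_k$ is the free symmetric monoidal groupoid on $C\sqcup(G\times\{1,\dots,k\})$. Hence $X$ is the pushout of
\[
\Sym(C)\longleftarrow\Sym(G\times\partial\Delta^1)\longrightarrow\Sym(G\times\Delta^1)
\]
in commutative monoids of simplicial spaces. Since $\ac$ preserves colimits and finite products, $\ac(X)$ is the free symmetric monoidal $\infty$-category of the statement. It remains to show that $\ac$ inverts $X\to Y$.

Let $Y^{(m)}$ be the union of $X$ and of the graphs with at most $m$ vertices. Let $\Gamma$ have $m$ vertices and at least one inner edge. The nerve of its poset of down-sets is $\Delta^0\star K\star\Delta^0$, where $K$ is the nerve of the non-empty proper down-sets. This nerve maps to $Y^{(m)}$ by sending $U_0\subset\dots\subset U_k$ to $\Gamma[U_0,U_k]$. The simplices outside
\[
\partial K:=(\Delta^0\star K)\cup(K\star\Delta^0)
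\]
are exactly the chains which go from $\vn$ to $V(\Gamma)$. Comparing simplices in each degree, we see that $Y^{(m-1)}\to Y^{(m)}$ is a homotopy pushout of the sum, over these $\Gamma$, of the maps
\[
(\partial K)_{h\Aut\Gamma}\longrightarrow(\Delta^0\star K\star\Delta^0)_{h\Aut\Gamma}.
\]

The set $U_{\min}$ of minimal vertices is non-empty, and it is proper because $\Gamma$ has an inner edge. The inclusions $U\supset U\cap U_{\min}\subset U_{\min}$ show that $K$ is weakly contractible. Now, for a monomorphism $K'\to K''$, consider the map
\[
\partial K''\cup(\Delta^0\star K'\star\Delta^0)\longrightarrow\Delta^0\star K''\star\Delta^0 .
\]
The monomorphisms for which it is inner anodyne form a saturated class. This class contains the horns, since $\Lambda^k_i\to\Delta^k$ gives $\Lambda^{k+2}_{i+1}\to\Delta^{k+2}$. It therefore contains the inclusion of a vertex $v$ in $K$. Finally, $\partial K\to\partial K\cup(\Delta^0\star v\star\Delta^0)$ is a pushout of $\Lambda^2_1\to\Delta^2$. So $\partial K\to\Delta^0\star K\star\Delta^0$ is inner anodyne, and the lemma follows.
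\end{proof}

\begin{prop}\label{prop:free}
Let $M$ be a collection of cofibrant complexes. Then $F(M)$ is freely generated in $\SM$ by objects $c\in C$ and maps $M(a,b)\to\Hom(a,b)$ in $\DR$.
\end{prop}
\begin{proof}
Let $F^\infty(M)\in\SM$ have this universal property. There is a natural essentially surjective map $\theta_M:F^\infty(M)\to F(M)$. By \eqref{eq:free}, $F$ preserves quasi-isomorphisms between collections of cofibrant complexes. So $\theta$ is a natural transformation of functors on $\DR^\Pi$. Both functors preserve sifted colimits, the second one by \eqref{eq:free} and (F4).

Suppose first that $M$ is free on a set $G$ in degree zero. Then $F^\infty(M)$ is obtained from the $\infty$-category of Lemma \ref{lem:graphs} by taking chains on the mapping spaces. The automorphism groups of the graphs have invertible order, so these complexes have homology only in degree zero. There $\theta_M$ matches the two bases of graphs. Hence $\theta_M$ is an equivalence. By sifted colimits, the same holds whenever $M$ is connective.

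Let $R'=R[u,u^{-1}]$ with $u$ of degree $2$. Extension of scalars carries $\theta_M$ to the analogous map for the collection of $R'$-modules $M\otimes R'$. It detects full faithfulness, because $R$ is a direct summand of $R'$. As $M\otimes R'\cong M[2]\otimes R'$, the map $\theta_M$ is an equivalence if and only if $\theta_{M[2]}$ is. This settles all uniformly bounded below collections. Every collection is a filtered colimit of these.
\end{proof}

\begin{prop}\label{prop:cell}
Let $A\to B$ be a relative cell complex and $A\to A'$ a morphism, with $A$ and $A'$ cellular. Then the strict pushout $A'\sqcup_AB$ is a pushout in $\SM$.
\end{prop}
\begin{proof}
Call a prop $P$ \emph{good} if $P\sqcup F(M)$ is the coproduct of $P$ and $F(M)$ in $\SM_{I/}$, for every collection $M$ of cofibrant complexes. The prop $I$ is good. Let $P$ be good, and let $P_1=P\sqcup_{F(S)}F(D)$ be an attachment of cells. Consider the two-sided bar construction
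\[
B_q=P\sqcup F(S^{\oplus q}\oplus D\oplus M),
\]
augmented to $P_1\sqcup F(M)$. By goodness and Proposition \ref{prop:free}, its colimit in $\SM_{I/}$ is $P\sqcup_{F(S)}F(D)\sqcup F(M)$, formed in $\SM_{I/}$.

As a graded module, $D=S\oplus S[1]$. Filter all terms by the number of generators taken from $S[1]$. This filtration is increasing, exhaustive and bounded below. On the associated graded, $D$ becomes the direct sum of complexes $S\oplus S[1]$, so the augmented bar construction has an extra degeneracy. It follows that, in each profile, the total complex of $B_\bullet$ maps quasi-isomorphically to $P_1\sqcup F(M)$. By (F4), $P_1\sqcup F(M)$ is the colimit of $B_\bullet$ in $\SM$.

Taking $M=0$, we see that the attachment is a pushout in $\SM$. Taking $M$ arbitrary, we see that $P_1$ is good. Sequential colimits are preserved by (F4), so all cellular props are good. The statement follows by pasting pushouts.
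\end{proof}

\begin{lem}\label{lem:strict}
Let $A\to B$ be a relative cell complex with $A$ cellular, and let $A\to Q$ be a morphism to an arbitrary prop. Every component of $\Map_{A/}(B,Q)$ contains a strict morphism.
\end{lem}
\begin{proof}
Consider first one attachment of cells. By Propositions \ref{prop:free} and \ref{prop:cell}, an extension amounts to a null-homotopy of the image of each attaching cycle. Up to homotopy, such a null-homotopy is a bounding chain in the relevant complex $Q(a,b)$. These chains define a strict extension.

In general $\Map_{A/}(B,Q)$ is the homotopy limit of the tower of spaces $\Map_{A/}(B_j,Q)$, where the $B_j$ are the stages of $B$. Given a point of the limit, we use the first case to choose inductively strict morphisms on the $B_j$ and paths to them, each lifting the previous choice.
\end{proof}

\begin{prop}\label{prop:map}
For every prop $Q$, the simplicial set of strict morphisms $\Hom(P^\bullet,Q)$ is naturally equivalent to $\Map_{I/}(P,Q)$.
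\end{prop}
\begin{proof}
The simplicial space $Z_\bullet=\Map_{I/}(P^\bullet,Q)$ is homotopically constant with value $Z=\Map_{I/}(P,Q)$. It receives a map from $H_\bullet=\Hom(P^\bullet,Q)$. The prop $L^k$ is built from $I$ by pushouts along lower latching maps. By Proposition \ref{prop:cell}, the $k$-th matching space of $Z_\bullet$ is therefore $\Map_{I/}(L^k,Q)$. The $k$-th matching set of $H_\bullet$ is $\Hom(L^k,Q)$. Lemma \ref{lem:strict} now says that
\[
H_k\longrightarrow\Hom(L^k,Q)\times_{\Map_{I/}(L^k,Q)}Z_k
\]
is surjective on components. Thus $H_\bullet$ is a hypercovering of $Z$, and its realization is $Z$ by \cite[Section 6.5.3]{HTT}.
\end{proof}

\subsection{Step 2. Comparison of classification diagrams}

In this step $J$ is a finite product of finite non-empty totally ordered sets. For $A\in\E$ and $j\in J$, let $A^{\geq j}$ be the diagram which is constant with value $A$ on the elements $\geq j$ and zero elsewhere.

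A diagram is \emph{free} if, in the graded sense, it is a finite sum of diagrams $A^{\geq j}$. A morphism of diagrams is a \emph{cofibration} if, in the graded sense, it is the inclusion of a summand with free complement. It is a \emph{cover} if it is objectwise a homotopy equivalence and objectwise a split epimorphism in the graded sense. For families indexed by $C$, these conditions are imposed on each color.

We record three elementary properties.
\begin{itemize}
\item The unit is free, and $A^{\geq i}\otimes B^{\geq j}=(A\otimes B)^{\geq i\vee j}$. So free diagrams are closed under tensor products. Covers are too.
\item Freeness is preserved by restriction along maps which preserve binary meets. These include diagonals and products of monotone maps of totally ordered sets.
\item A diagram on $[q]\times J$ is free exactly when it is a chain of cofibrations between free $J$-diagrams.
\end{itemize}

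\begin{lem}\label{lem:hom}
Let $X$ be a free diagram. Then $\Hom_{\E^J}(X,Y)\to\Hom_{\E^{hJ}}(X,Y)$ is a quasi-isomorphism for all $Y$. Moreover $\Hom_{\E^J}(X,-)$ sends covers to surjective quasi-isomorphisms.
\end{lem}
\begin{proof}
Augment the finite sequence \eqref{eq:end} by $\Hom_{\E^J}(X,Y)$. It suffices to show that the result is exact in the direction of $p$. This does not involve the differentials of $\E$, so we may take $X=A^{\geq j}$. Then \eqref{eq:end} computes the derived limits of $\Hom_{\E}(A,Y(-))$ over a poset with initial element $j$, and exactness follows.

The first claim implies that covers go to quasi-isomorphisms. Surjectivity follows from $\Hom_{\E^J}(A^{\geq j},Y)=\Hom_{\E}(A,Y(j))$.
\end{proof}

Let $\pi:\tau\to\sigma$ be a cover of families of diagrams, with $\tau$ free. We have
\[
\End_\pi(a,b)=\Hom(\tau_a,\tau_b)\times_{\Hom(\tau_a,\sigma_b)}\Hom(\sigma_a,\sigma_b).
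\]
So Lemma \ref{lem:hom} shows that
\begin{equation}\label{eq:cover}
\End_\pi\longrightarrow\End_\sigma\quad\text{is a trivial fibration.}
\end{equation}

\begin{lem}\label{lem:res}
Fix a diagram $\sigma$. Consider the category whose objects are the objectwise homotopy equivalences $\tau\to\sigma$ with $\tau$ free, and whose morphisms are the cofibrations over $\sigma$. This category is weakly contractible. So is its full subcategory $\Res(\sigma)$ of covers.
\end{lem}
\begin{proof}
Let $\mathrm{B}X$ be the bar resolution of a diagram $X$. It is the finite twisted complex with terms $\bigoplus_{j_0<\dots<j_p}X(j_0)^{\geq j_p}[p]$. It is free, the augmentation $\epsilon:\mathrm{B}X\to X$ is a cover, and $\mathrm{B}$ preserves cofibrations. For an object $f:\tau\to\sigma$ put
\[
T(f)=\operatorname{Cone}\big((\epsilon,-\mathrm{B}f):\mathrm{B}\tau\to\tau\oplus \mathrm{B}\sigma\big),
\]
and map it to $\sigma$ by $(f,\epsilon)$. The inclusions $\tau\to T(f)\leftarrow \mathrm{B}\sigma$ are cofibrations over $\sigma$. The second has quotient $\operatorname{Cone}(\epsilon)$, which is objectwise contractible. Hence $T(f)\to\sigma$ is a cover. The functor $T$ preserves cofibrations, so on both categories it links the identity to a constant functor by natural transformations.
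\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}(1)]
Put
\[
N=\mathcal{N}w((\E^C)^{[n]}),\qquad Z_0=\Map([n],\E_\infty^C),\qquad Z=\Map([n],\Alg_P(\E)).
\]
An $r$-simplex of $N$ is a family $\sigma$ of diagrams on $[r]\times[n]$. Let $N'\subset N$ consist of the free ones. This is the nerve of a subcategory, and Lemma \ref{lem:res} with Quillen's Theorem A gives $N'\simeq N$. By (F2), $N\simeq Z_0$.

For a family of diagrams $X$, write $P\{X\}=\Hom(P^\bullet,\End_X)$. Define simplicial spaces
\[
A_r=\coprod_{\sigma\in N_r}P\{\sigma\},\qquad A'_r=\coprod_{\sigma\in N'_r}P\{\sigma\}.
\]
The colimit in the theorem is $|A|$. Let $i:|A'|\to|A|$ be induced by the inclusion.

\emph{The composite $\gamma i$ is an equivalence.}
If $\sigma$ is free, then $\End_\sigma\to\E^{h([r]\times[n])}$ is fully faithful by Lemma \ref{lem:hom}. By Proposition \ref{prop:map}, $P\{\sigma\}$ is thus the space of lifts of $\sigma$ to a functor $[r]\times[n]\to\Alg_P(\E)$. The forgetful functor is conservative, so all these lifts invert the arrows in the direction of $[r]$. Hence $A'_r\simeq N'_r\times_{Z_0}Z$, naturally in $[r]$. Colimits of spaces commute with base change, so $|A'|\simeq|N'|\times_{Z_0}Z\simeq Z$.

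\emph{The map $i$ has a homotopy section.}
A $q$-simplex of $\mathcal{N}\Res(\sigma)$ is a cover $\pi:\tau\to\mathrm{pr}^*\sigma$, where $\tau$ is free on $[q]\times[r]\times[n]$. Define a bisimplicial space by
\[
\widetilde A_{q,r}=\coprod_{\sigma\in N_r}\ \coprod_{\pi\in\mathcal{N}_q\Res(\sigma)}P\{\pi\},
\]
with simplicial operators given by restriction. We have $\End_{\mathrm{pr}^*\sigma}=\End_\sigma$. By \eqref{eq:cover} and Proposition \ref{prop:map}, each map $P\{\pi\}\to P\{\sigma\}$ is an equivalence. Since $\Res(\sigma)$ is weakly contractible, the projection $\rho:|\widetilde A|\to|A|$ is an equivalence.

Compute $|\widetilde A|$ on the diagonal $q=r$. Restricting $\tau$ and its structure along $[r]\to[r]\times[r]$ gives a map $s:|\widetilde A|\to|A'|$. The restriction of $\pi$ is a natural weak equivalence of $P^\bullet$-algebras, and it defines a simplicial homotopy from $is$ to $\rho$.

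So $i$ has both a left and a right homotopy inverse. Therefore $i$ and $\gamma$ are equivalences.
\end{proof}

\subsection{Step 3. From homotopies to zigzags}

We now work in setting (D), and prove Theorem \ref{thm:level}(2) by induction on the number $r$ of parts of the direction. For $r=0$ there are no colors and nothing to prove. Both sides of the statement are functorial in $P$, and retracts of equivalences are equivalences. So we may assume that $P$ is cellular.

Let $P'\subset P$ be the prop with colors $C$ generated by the cells of height less than $r$. By Lemma \ref{lem:dir}, the boundaries of these cells involve only cells of height less than $r$. Thus $P'$ is cellular, and $P'\to P$ is a relative cell complex whose cells have height $r$.

\begin{lem}\label{lem:cyl}
Let $\alpha_0,\alpha_1:P\to\End_X$ agree on $P'$ and lie in the same component of $\Map_{P'/}(P,\End_X)$. Then $(X,\alpha_0)$ and $(X,\alpha_1)$ are connected by a zigzag of two weak equivalences of $P$-algebras.
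\end{lem}
\begin{proof}
Factor the fold map as
\[
P\sqcup_{P'}P\xrightarrow{(j_0,j_1)}Q\xrightarrow{\ p\ }P,
\]
a relative cell complex followed by a trivial fibration. By Proposition \ref{prop:cell}, a path from $\alpha_0$ to $\alpha_1$ gives an extension of $(\alpha_0,\alpha_1)$ to $Q$ in $\SM$. By Lemma \ref{lem:strict}, there is a strict morphism $h:Q\to\End_X$ with $hj_i=\alpha_i$.

Suppose that $C_r$ is of input type. Let $K_c$ be the cellular chain complex of the interval for $c\in C_r$, and let $K_c=R$ for the other colors. The endpoints and the augmentation give maps $e_0,e_1:R\to K_a$ and $\epsilon:K_a\to R$ for every word $a$. Let $H(a,b)$ be the complex of triples
\[
(\phi,q_0,q_1)\in\Hom(K_a,K_b\otimes Q(a,b))\times(Q\times_PQ)(a,b)
\]
such that
\[
\phi e_0=e_0\otimes q_0,\qquad \phi e_1=e_1\otimes q_1,\qquad(\epsilon\otimes p)\phi=p(q_0)\,\epsilon .
\]
These conditions are stable under composition, tensor product and permutations. So $H$ is a subprop of $(\End_K\otimes Q)\times(Q\times_PQ)$.

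In profiles of height less than $r$, the map $H\to Q\times_PQ$ is the diagonal of $Q$. Hence $(j_0,j_1):P\to Q\times_PQ$ lifts to $H$ on $P'$.

Let $(a,b)$ be an allowed profile of height $r$. Then $a$ contains a color of $C_r$, so $(e_0,e_1):R\oplus R\to K_a$ is a cofibration of complexes. The map $\epsilon\otimes p:K_b\otimes Q(a,b)\to P(a,b)$ is a surjective quasi-isomorphism. The map $H(a,b)\to(Q\times_PQ)(a,b)$ is a base change of the pullback-hom of these two maps, so it is a surjective quasi-isomorphism. We can therefore extend the lift over the cells of height $r$.

The composite $P\to H\to\End_K\otimes Q\to\End_K\otimes\End_X$ makes the family $(K_c\otimes X_c)$ a $P$-algebra. By construction, $e_i:(X,\alpha_i)\to K\otimes X$ is a weak equivalence of $P$-algebras for $i=0,1$.

If $C_r$ is of output type, apply the same construction to $P^{op}$, $h^{op}$ and $\E^{op}$.
\end{proof}

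\begin{lem}\label{lem:zigzag}
Two $P$-algebras which are equivalent in $\Alg_P(\E)$ are connected by a zigzag of weak equivalences. If $r=1$ and the type is input, these can be chosen to be split monomorphisms in the graded sense.
\end{lem}
\begin{proof}
A $P'$-algebra, strict or coherent, consists of an algebra over a cellular directed prop with colors $C\setminus C_r$ and a family of objects indexed by $C_r$. In the coherent case this follows from Propositions \ref{prop:free} and \ref{prop:cell}. By the induction hypothesis and (F2), $\mathcal{N}w(\E^{P'})$ is therefore equivalent to the core of $\Alg_{P'}(\E)$.

Let $e$ be an equivalence from $X$ to $X'$ in $\Alg_P(\E)$. Its restriction to $P'$ is represented by a zigzag of weak equivalences $f_1,\dots,f_l$ of $P'$-algebras, with vertices $X=Y_0,Y_1,\dots,Y_l=X'$.

We may assume that each $f_j$ is a split monomorphism or a split epimorphism in the graded sense. Indeed, let $f:Y\to Y'$ have mapping cylinder $M$. The diagram $(Y\to M)$ is free and covers $(Y\to Y')$. By \eqref{eq:cover} and the cofibrancy of $P'$, the factorization $Y\to M\to Y'$ lifts to $P'$-algebras. When $r=1$ we have $P'=I$, and we use the two monomorphisms $Y\to M\leftarrow Y'$ instead.

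For such a map $f:Y\to Y'$, the pullback
\[
\End_f(a,b)=\Hom(Y_a,Y_b)\times_{\Hom(Y_a,Y'_b)}\Hom(Y'_a,Y'_b)
\]
has a surjective leg. So it is a homotopy pullback, and $\End_f\to\E^{h[1]}$ is fully faithful.

The path $e$ lifts the zigzag. Cutting it at the vertices, we obtain points $x_j\in\Map_{P'/}(P,\End_{Y_j})$, with $x_0=X$ and $x_l=X'$. We also obtain a point of each $\Map_{P'/}(P,\End_{f_j})$ whose two ends are $x_{j-1}$ and $x_j$. By Lemma \ref{lem:strict}, each $f_j$ underlies a morphism of strict $P$-algebras whose ends lie in the components of $x_{j-1}$ and $x_j$. At each vertex $Y_j$ we now have two strict extensions of the same $P'$-structure, lying in the same component. Lemma \ref{lem:cyl} connects them, by split monomorphisms in the case of input type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}(2)]
Choose a cosimplicial resolution with $P^0=P$. By part (1), it suffices to show that each $p:Q=P^k\to P$ induces an equivalence $N(\E^P)_n\to N(\E^Q)_n$. Let $s$ be a section of $p$. Then $s^*p^*$ is the identity. We shall connect $p^*s^*=(sp)^*$ to the identity of $\E^Q$ by natural weak equivalences.

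Let $\Tw(Q)$ be the dg category of finite one-sided twisted complexes over $Q$. It is symmetric monoidal and has cones. It contains a tautological $Q$-algebra $x$. Since $p$ is an equivalence in $\SM$ and $psp=p$, the map $sp$ is homotopic to the identity. So $x$ and $(sp)^*x$ are equivalent in $\Alg_Q(\Tw(Q))$. Lemma \ref{lem:zigzag}, applied to $Q$ and $\Tw(Q)$, connects them by a zigzag of weak equivalences.

Every $Q$-algebra $X$ in $\E$ extends to a symmetric monoidal dg functor $\widehat X:\Tw(Q)\to\E$. This extension is functorial in $X$, and $\widehat X(x)\cong X$. Applying $\widehat X$ to the zigzag gives a zigzag of weak equivalences from $X$ to $(sp)^*X$, natural in $X$. Natural weak equivalences induce homotopies on $N(\E^Q)_n$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inv}]
The category $\M^c$ is a symmetric monoidal dg category with cones. For cofibrant $X$, the tensor product of the interval with $X$ is a cylinder object. Hence $W$ contains $w$ and is invariant under chain homotopy.

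By Theorem \ref{thm:level}(2) for $n=1$, every morphism of $\Alg_P(\M^c)$ is equivalent to a strict one. So $L((\M^c)^P,W)$ is the localization of $\Alg_P(\M^c)$ at the morphisms whose underlying maps lie in $W$. The same holds for $Q$. The equivalence $\Alg_Q(\M^c)\to\Alg_P(\M^c)$ does not change underlying maps, so it induces an equivalence of these localizations.
\end{proof}

If every cofibrant object of $\M$ is fibrant, then $W=w$ on $\M^c$, and Theorem \ref{thm:main} describes $L((\M^c)^P,W)$ itself. This applies to complexes over any commutative ring, and to dg modules over a commutative dg algebra. Since no infinite sums are required in $\E$, we also obtain a finiteness result.

\begin{cor}
Let $P$ be a cofibrant directed prop over a field. The simplicial localization of the $P$-algebras which are finite-dimensional in each color embeds fully faithfully in $L(Ch_{\K}^P,w)$. Its essential image consists of the algebras with finite-dimensional total homology in each color.
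\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main} to $Ch_{\K}$ and to its full subcategory $\E$ of finite-dimensional complexes. The $\infty$-category $\Alg_P(\E)$ is the full subcategory of $\Alg_P(Ch_{\K})$ on the algebras whose underlying objects lie in the essential image of $\E$.
\end{proof}

Directed props include those of coalgebras over any operad, of (involutive) Lie bialgebras, and of associative bialgebras with at most one of a unit and a counit. An example with $r=2$ is given by a counital coalgebra $X$, a unital algebra $Y$ and an entwining map $X\otimes Y\to Y\otimes X$. Here $X$ has height $1$ and input type, and $Y$ has height $2$ and output type. In all these cases, the algebras over any directed cofibrant resolution present the $\infty$-category of coherent algebras.

\section{Necessity of the hypotheses}

In this section, cells may have arbitrary profiles.

\subsection{Props which are not directed}

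\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
One implication is Theorem \ref{thm:main}. For the other, let $P$ be cellular and not directed.

A cell is \emph{over} a subset $B\subset C$ if all its colors lie in $B$. We borrow two terms from the theory of Petri nets. A non-empty subset $K\subset B$ is a \emph{siphon} of $B$ if every cell over $B$ with an output in $K$ has an input in $K$. It is a \emph{trap} if the opposite implication holds.

Starting from $C$, remove siphons and traps one after another, until we reach a set $B$ which has neither. Suppose that $B$ is empty. Then the removed sets, numbered in reverse order, form a direction in which siphons have input type and traps have output type. Every cell whose profile is not $(\vn,\vn)$ is allowed. As $P$ is not directed, Lemma \ref{lem:dir} shows that some cell has profile $(\vn,\vn)$. Thus either $B\neq\vn$, or there is a cell of profile $(\vn,\vn)$.

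Let $F$ be the graded prop with colors $B$ freely generated by the cells over $B$, with zero differential. Let $\Lambda$ be the exterior algebra on a generator $\xi$ of degree $1$, with $d\xi=1$. Put $\E=\Tw(\Lambda\otimes F)$. All its hom complexes are acyclic, so $\Alg_P(\E)$ is contractible. We show that $\E^P$ is not connected.

The underlying graded prop of $P$ is free on the cells. If $\phi$ is a graded $P$-algebra structure on a family of objects of $\Tw(F)$, then $p\mapsto\phi(p)+\xi\,\phi(dp)$ is a dg $P$-algebra structure in $\E$. We obtain two algebras $X$ and $X'$ in this way. For $X$, put $X_c=c$ if $c\in B$ and $X_c=0$ otherwise. Let $\phi$ send each cell over $B$ to itself and the other cells to zero. For $X'$, all objects are zero and $\phi$ vanishes on all cells. From now on, graphs have colors in $B$ and vertices labelled by cells over $B$.

Suppose that there is a non-empty closed graph, and choose one, $\Gamma$, with the fewest vertices. It is connected, so its automorphism group acts freely on the vertices. The quotient by this group is again a closed graph. It has no directed cycle because automorphisms preserve the length of the longest path ending at a vertex. By minimality the group is trivial, so $\Gamma\neq0$ in $F(\vn,\vn)$. Hence $\Gamma$ acts differently on the unit object for $X$ and for $X'$. But a morphism of algebras is the identity on the unit object, so it preserves this action. Thus $X$ and $X'$ lie in different components.

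Suppose now that there is no non-empty closed graph. Then $B\neq\vn$, and every graph with numbered inputs and outputs is non-zero in $F$. Call an algebra \emph{faithful} if every such graph acts on it by a non-zero map. Then $X$ is faithful and $X'$ is not.

The colors of $B$ which are not outputs of any graph without inputs would form a siphon, so there are none. Every graph $\Gamma$ can therefore be completed to a graph $(\Gamma\otimes1)\circ\Gamma_0$ without inputs. So faithfulness can be tested on graphs without inputs. Since $B$ has no trap, it can also be tested on graphs without outputs. Let $f:Y\to Y'$ be a morphism of algebras. For a graph without inputs we have $\Gamma_{Y'}=f_b\,\Gamma_Y$, so $Y$ is faithful if $Y'$ is. For a graph without outputs we have $\Gamma_Y=\Gamma_{Y'}f_a$, so $Y'$ is faithful if $Y$ is. Again $X$ and $X'$ lie in different components.
\end{proof}

The failure is already visible for complexes over a field $\K$ of characteristic zero.

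\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Let $P$ be a prop with one color, and let $b\in P(2,0)$ and $c\in P(0,2)$ be cycles of degree zero. Every $P$-algebra $X$ has an endomorphism $T_X=(b_X\otimes1)(1\otimes c_X)$. For a morphism of algebras $f:X\to Y$, put
\[
g=(b_Y\otimes1_X)(1_Y\otimes f\otimes1_X)(1_Y\otimes c_X):Y\to X.
\]
Then $gf=T_X$ and $fg=T_Y$. So $T_X$ is nilpotent if and only if $T_Y$ is.

Let $A$ be the exterior algebra on $\xi$ of degree $1$ and $\eta$ of degree $-1$, with $d\xi=1$ and $d\eta=0$. It is acyclic. The coefficient of $\xi\eta$ is a trace which makes $A$ a commutative dg Frobenius algebra. Its pairing $b_A$ and copairing $c_A$ give $T_A=1$.

Now let $P$ be freely generated by $b$ and $c$ and by elements $b'$ and $c'$ of degree $1$, with $db'=b$ and $dc'=c$. It is cellular, and $I\to P$ is a weak equivalence by \eqref{eq:free}. Since $A$ is acyclic, $b_A$ and $c_A$ are boundaries, so $A$ is a $P$-algebra. No zigzag of morphisms of $P$-algebras connects $A$ to $0$. Yet $A$ and $0$ are isomorphic in the homotopy category of $I$-algebras, which are just complexes.
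\end{proof}

\begin{rem}
The same invariant shows that no resolution of the prop $\mathrm{Frob}$ of commutative Frobenius algebras, with unit and counit, presents $\Alg_{\mathrm{Frob}}(Ch_{\K})$. For any trivial fibration $P\to\mathrm{Frob}$, the pairing and the copairing lift to cycles. So $A$ and $0$ are not connected as $P$-algebras.

They are nevertheless equivalent as coherent algebras. To see this, take a cellular resolution $P_0$ of $\mathrm{Frob}$ in non-negative degrees. The algebra $A$ is equivalent to a coherent $P_0$-structure on $0$, which we may take to be strict by Lemma \ref{lem:strict}. This structure factors through $H_0P_0=\mathrm{Frob}$, and the zero complex has only one Frobenius structure.
\end{rem}

\subsection{Props which are not cofibrant}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(3)]
The prop of coassociative coalgebras is a retract of the prop of associative bialgebras, the retraction being given by the zero product. Likewise, the prop of Lie coalgebras is a retract of that of Lie bialgebras. So it suffices to treat the two kinds of coalgebras.

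For a graded vector space $V$, put $\Omega(V)=\prod_{n\geq1}V^{\otimes n}$ in the coassociative case and $\Omega(V)=\prod_{n\geq1}\Sym^nV$ in the Lie case. We filter $\Omega(V)$ by word length, and all maps and derivations below respect this filtration. The operads $A_\infty$ and $L_\infty$ give cofibrant resolutions $P$ of our two props, with non-empty inputs. A $P$-algebra structure on the complex $V[1]$ is a square-zero derivation $\delta$ of degree $-1$ on $\Omega(V)$ whose linear part is the differential $d$. The strict coalgebras are those for which $\delta(V)$ has only linear and quadratic terms.

Let $V$ have a basis consisting of $x$ in degree $1$ and $y_2,y_3,\dots$ in degree $0$. Put
\[
\delta y_n=0,\qquad\delta x=\sum_{n\geq2}y_n^{\,n}.
\]
Suppose that this $P$-algebra is equivalent in $\Alg_P(Ch_{\K})$ to a strict coalgebra $V'[1]$. By Lemma \ref{lem:zigzag}, the two are connected by a zigzag of injective quasi-isomorphisms of $P$-algebras. When $P$ is not cellular, we apply that lemma to a cellular prop of which $P$ is a retract.

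Each injective quasi-isomorphism $V_1\to V_2$ in the zigzag induces a map of dg algebras $\Omega(V_1)\to\Omega(V_2)$, and this map has a retraction. Indeed, write $V_2=V_1\oplus U\oplus dU$ with $d$ injective on $U$. The substitution $du\mapsto\delta u$ is the identity on the associated graded. So $\Omega(V_2)$ is also the complete free algebra on $V_1\oplus U\oplus\delta U$. Sending $U$ and $\delta U$ to zero gives a retraction which commutes with $\delta$.

Composing along the zigzag, we get a map of dg algebras $\psi:\Omega(V')\to\Omega(V)$ whose linear part is a quasi-isomorphism. Choose a cycle $v\in V'$ such that the linear term of $\psi(v)$ is $x$. As $V'[1]$ is strict, $\delta v=\sum_{i=1}^mv_iv_i'$ is a finite sum of products of homogeneous elements.

Choose a finite set $\Sigma$ of more than $2m$ integers $n\geq2$ which are invertible in $\K$. Let $\mathcal{O}=\K[[y_n:n\in\Sigma]]$, with maximal ideal $\mathfrak m$, and let $g=\sum_{n\in\Sigma}y_n^{\,n}$. Map $\Omega(V)$ to the commutative dg algebra $\mathcal{O}\oplus\mathcal{O}x$, with $\delta x=g$, by sending the other $y_n$ to zero. The image of $\psi(v)$ is $ux$ for a unit $u\in\mathcal{O}$. Applying $\delta$ and dividing by $u$, we find
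\[
g=\sum_{i=1}^mf_if'_i\qquad\text{with }f_i,f_i'\in\mathfrak m .
\]
The partial derivatives $ny_n^{n-1}$ of $g$ thus lie in the proper ideal generated by the $2m$ elements $f_i,f'_i$. This ideal is therefore $\mathfrak m$-primary, of height $|\Sigma|>2m$. This contradicts Krull's height theorem.
\end{proof}

Combining this with Theorem \ref{thm:main}, we see that the $A_\infty$-coalgebra above is not connected to any dg coassociative coalgebra by a zigzag of quasi-isomorphisms. The same holds for the corresponding homotopy bialgebra and homotopy Lie bialgebra. So in Corollary \ref{cor:inv} the target prop $Q$ has to be cofibrant as well.

\subsection{Weak equivalences which are not homotopy equivalences}

Corollary \ref{cor:inv} holds in every $\M$, but one cannot expect $L((\M^c)^P,W)$ to consist of all coherent algebras in $\M[W^{-1}]$, even for combinatorial $\M$.

Let $\M$ be the left Bousfield localization of $Ch_{\K[t]}$ at the maps which become quasi-isomorphisms over $\K(t)$. It presents $\mathbf{D}(\K(t))$. Let $P$ be free on one operation $b$ of degree zero with two inputs and no output. Take a $\K(t)$-vector space $V$ with basis $(e_n)_{n\geq0}$, and give $V\oplus V^*$ the form $b((v,\phi),(v',\phi'))=\phi(v')$.

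Suppose that this algebra comes from a $P$-algebra $X$ in $\M^c$. The image of $H_0X$ is then a $\K[t]$-submodule which spans $V\oplus V^*$ and on which $b$ takes values in $\K[t]$. It contains non-zero multiples $a_ne_n$ of all the basis vectors. It also contains a non-zero multiple $a\phi$ of the functional defined by $\phi(e_n)=a_n^{-1}t^{-n}$. Then $at^{-n}\in\K[t]$ for all $n$, which is impossible.

\end{document}
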